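\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{bigTheorem}{Theorem}
\renewcommand{\thebigTheorem}{\Alph{bigTheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\DB}{\underline{\mathbf{D}}}
\newcommand{\FB}{\underline{F}}
\newcommand{\En}{\mathbf{E}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\Eb}{\overline{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rd}{\partial}
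\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pfstep}[1]{\smallskip\noindent{\it #1.}}

\begin{document}

\title[Yang--Mills in a relative heat gauge]{Global solutions of finite energy to the Yang--Mills equations on $\R^{1+3}$: A short proof using a relative heat gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that the Yang--Mills equations on $\R^{1+3}$ are globally well-posed for large data in $(\dot H^1\cap L^3)\times L^2$. This is a theorem of Klainerman and Machedon, which we prove in the form stated by Oh. We use the gauge $A_0=\D^j(A_j-B_j)$, where $B$ is a fixed mollification of the initial connection.

In this gauge, local existence is a contraction argument for wave and heat equations, and three integrations by parts control the solution for a time that depends only on its energy. The proof does not use Uhlenbeck's lemma, the Yang--Mills heat flow, $X^{s,b}$ spaces or Littlewood--Paley theory, and it quotes no earlier result on the Yang--Mills equations.
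\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the \emph{Yang--Mills equations}
\[
\D^\mu F_{\mu\nu}=0
\]
on the Minkowski space $\R^{1+3}$, with data of finite energy and arbitrary size. Global well-posedness is due to Klainerman and Machedon \cite{KM95}. It was proved again by Oh \cite{Oh1,Oh2} and by Oh and Tataru \cite{OT}. In each of these proofs, much of the work goes into reaching a good gauge when the data are large.

We use a gauge that requires no transformation of the data and that persists for a time determined by the energy. This gives a short proof of the Main Theorem of \cite{Oh2}, including the local existence and uniqueness on which that statement rests. Apart from textbook facts (Sobolev inequalities, the linear wave and heat equations, the contraction and implicit function theorems), the only result we quote is Strichartz's $L^4$ inequality \eqref{eq:Str}.

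\subsection{Background: The equations in first order form}
Let $\mathfrak G$ be a matrix Lie group whose Lie algebra $\g$ carries an $\mathrm{Ad}$-invariant inner product $(\cdot,\cdot)$. A \emph{connection} is a $\g$-valued 1-form $A_\mu$. Its covariant derivative and curvature are
\[
\D_\mu=\rd_\mu+[A_\mu,\cdot\,],\qquad F_{\mu\nu}=\rd_\mu A_\nu-\rd_\nu A_\mu+[A_\mu,A_\nu].
\]
A $\mathfrak G$-valued function $U$ acts by the \emph{gauge transformation} $A_\mu\mapsto UA_\mu U^{-1}-\rd_\mu U\,U^{-1}$. This conjugates $F_{\mu\nu}$ by $U$ and takes solutions to solutions.

We reserve $A$, $\D$, $F$ for the spatial components and write $E_i=F_{0i}$. In the signature $(-+++)$ the equations become
\begin{equation}\label{eq:YM}\tag{YM}
\rd_tA=E+\D A_0,\qquad \rd_tE_i+[A_0,E_i]=\D^jF_{ji},\qquad \D\cdot E=0 .
\end{equation}
The last equation is a \emph{constraint} on the initial data $(\Ab,\Eb)=(A,E)|_{t=0}$. The \emph{energy}
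\[
\En=\tfrac12\int_{\R^3}|E|^2+|F|^2\ud x,\qquad |F|^2=\sum_{i<j}|F_{ij}|^2,
\]
is gauge invariant. It is conserved for regular solutions (Definition~\ref{def:reg}), as one sees by integrating by parts with $\D_0F_{ij}=\D_iE_j-\D_jE_i$. The \emph{temporal gauge} is the condition $A_0=0$.

\subsection{Gauge choice and earlier proofs}
As explained in \cite{Oh2}, a gauge has three tasks. It must produce wave equations. It must display null forms, because the $L^2_tL^\infty_x$ Strichartz estimate fails in three dimensions. Finally, it must allow the energy, which sees only the curl of $A$, to control $\nabla A$. For smoother data, global existence goes back to Eardley and Moncrief \cite{EM}. At the energy level we know of three proofs.

\subsubsection*{Local Coulomb gauges}
The condition $\dv A=0$ performs all three tasks, but it is not available globally for large non-abelian data. Klainerman and Machedon \cite{KM95} impose it in small cones by Uhlenbeck's lemma \cite{Uh}, solve boundary value problems there, and patch the results.

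\subsubsection*{The Yang--Mills heat flow}
Oh \cite{Oh1,Oh2} avoids localization by extending the solution to an additional variable with the Yang--Mills heat flow. This calls for a theory of that flow in two gauges, and for wave and parabolic estimates for the extended system.

\subsubsection*{Initial data surgery}
Oh and Tataru \cite{OT} combine Uhlenbeck's lemma with excision and extension theorems for the constraint. They thereby reduce the problem to Tao's small data theorem in the temporal gauge \cite{Tao}, whose proof uses $X^{s,b}$ estimates.

\smallskip
Gavrus \cite{Ga} combines these methods to go below the energy space. For local theory in the Lorenz gauge, see Selberg and Tesfahun \cite{ST}.

\subsection{Main idea of the proof}
Fix a smooth, time-independent connection $B$ close to $\Ab$, with covariant derivative $\DB$ and curvature $\FB$. We impose the \emph{relative heat gauge}
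\begin{equation}\label{eq:gauge}
A_0=\DB\cdot a,\qquad a:=A-B .
\end{equation}
This only prescribes $A_0$, so the data need not be changed. The divergence-free part of $A$ solves a wave equation with the same null forms as in the Coulomb gauge. The curl-free part and $A_0$ solve heat equations. No elliptic equation has to be inverted, so a short time interval replaces smallness of the data.

The background $B$ is what brings in the energy. Both $A$ and $B$ have curvature of size $\En^{1/2}$ in $L^2$, and \eqref{eq:gauge} controls the covariant divergence of $a$. Hence $\nrm{\DB a}_{L^2}\lesssim\En^{1/2}$ as long as $a$ is small in $L^3$. Also, the first equation of \eqref{eq:YM} gives $\nrm{a}_{L^2}\lesssim t\En^{1/2}$, up to a small initial error. Therefore
\[
\nrm a_{L^3}^2\lesssim\nrm a_{L^2}\nrm{\DB a}_{L^2}\lesssim t\En ,
\]
and $a$ stays small for a time comparable to $\En^{-1}$, however large $B$ is. At the end of this time we return to the temporal gauge and choose a new $B$.

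\subsubsection*{Sources of the ingredients}
The closest earlier work is \cite{Oh2}, where $A$ is also compared with a smoother connection and the electric field is integrated in time. The heat gauge $A_0=\dv A$ was used for Chern--Simons--Schr\"odinger systems by Demoulini \cite{De} and by Liu, Smith and Tataru \cite{LST}. In physics it is known as a flow gauge \cite{CH}. Fixing a gauge relative to a reference connection is standard in elliptic and parabolic gauge theory \cite{DK,Struwe}, and our bootstrap in $L^3$ follows the pattern of \cite{Uh}.

We also borrow several smaller tools. Adding the gradient of the constraint to the equation for $E$ is a device of Marder \cite{Ma}. The null form estimates are those of Klainerman and Machedon \cite{KM93,KM94}. The $L^\infty_xL^2_t$ bound is a known reversed Strichartz estimate \cite{BG}. Deducing regularity from translations is the parameter trick of Angenent \cite{An}. We prove each of these in the form we need. What we believe to be new is the use of \eqref{eq:gauge} for the hyperbolic problem, together with the a priori bound of Theorem~\ref{thm:B}.

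\subsection{Statement of the Main Theorem}
\begin{definition}[Admissible data]
Let $\cH=(\dot H^1\cap L^3)\times L^2$. The set $\cC$ of \emph{admissible data} consists of the pairs $(\Ab,\Eb)\in\cH$ with $\dv\Eb+[\Ab^j,\Eb_j]=0$ in the sense of distributions.
\end{definition}

The set $\cC$ is closed, and $(\Ab,\Eb)\mapsto F\in L^2$ and $\En$ are continuous on $\cH$.

\begin{definition}[Admissible solutions]
A distributional solution of \eqref{eq:YM} in the temporal gauge on $I\times\R^3$ is \emph{admissible} if $(A,\rd_tA)\in C(I,\cH)$ and if, on each compact subinterval $J$, it is a limit in $C(J,\cH)$ of smooth solutions in the temporal gauge.
\end{definition}

\begin{MainTheorem}
Let $(\Ab,\Eb)\in\cC$.
\begin{enumerate}
\item There is an admissible solution $A$ on $\R\times\R^3$ with these data. Every admissible solution with the same data, on any interval containing $0$, is a restriction of $A$.
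\item If $\nabla\Ab,\Eb\in H^m$ for an integer $m\ge0$, then $\rd_{t,x}A\in C^{k_1}(\R,H^{k_2})$ for all integers $k_1,k_2\geq0$ with $k_1+k_2\le m$. If $\Ab$ and $\Eb$ are smooth, then so is $A$.
\item The energy is conserved. For each $T$, the map $(\Ab,\Eb)\mapsto(A,\rd_tA)$ from $\cC$ to $C([-T,T],\cH)$ is Lipschitz in a neighborhood of each point.
\end{enumerate}
\end{MainTheorem}

Parts (1) and (2) contain the Main Theorem of \cite{Oh2}. In particular, the local solution of \cite{Oh1} is admissible, so it is extended by $A$. We do not track how the constants in (3) depend on the data.

\subsection{Outline of the paper}
Section~\ref{sec:not} fixes notation. In Section~\ref{sec:red} we reduce the Main Theorem to a local existence theorem (Theorem~\ref{thm:A}), an a priori bound (Theorem~\ref{thm:B}) and a change of gauge (Theorem~\ref{thm:C}). Section~\ref{sec:lin} contains the linear estimates. The three theorems are proved in Sections~\ref{sec:A}, \ref{sec:B} and~\ref{sec:C}.

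\section{Notations and Conventions}\label{sec:not}
Latin indices run over $1,2,3$ and are summed when repeated. We write $\nrm\cdot_p$ for the norm of $L^p(\R^3)$ and $\ip\cdot\cdot$ for the inner product of $L^2(\R^3)$. We set $\dot H^1=\{f\in L^6:\nabla f\in L^2\}$ and $H^\infty=\bigcap_mH^m$. When the time interval $I$ is understood, $L^pY$ and $CY$ stand for $L^p(I,Y)$ and $C(I,Y)$. Implicit constants depend only on $\g$. The projections onto divergence-free and curl-free vector fields are $P$ and $Q=1-P$.

Invariance of the inner product gives $\rd_j(f,f')=(\D_jf,f')+(f,\D_jf')$. Thus $\D$ can be integrated by parts, and $|\nabla|f||\le|\D f|$. By Sobolev's inequality,
\begin{equation}\label{eq:kato}
\nrm f_6\lesssim\nrm{\D f}_2\qquad(f\in\dot H^1,\ A\in L^3),
\end{equation}
with a constant independent of $A$.

Let $\cM$ be the Banach algebra with norm $\nrm f_\cM=\nrm f_\infty+\nrm{\nabla f}_3$. By the H\"older and Sobolev inequalities,
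\begin{gather}
\nrm{f\nabla f'}_2+\nrm{f'\nabla f}_2\lesssim\nrm f_\cM\nrm{f'}_{\dot H^1},\label{eq:mult}\\
\nrm f_\cM\lesssim\nrm f_{H^{5/3}},\qquad
\nrm f_\cM\lesssim\nrm{\nabla f}_2^{1/2}\nrm{\nabla^2f}_2^{1/2}\quad(f\in\dot H^1).\label{eq:emb}
\end{gather}
In particular $\cM$ acts by multiplication on $\dot H^1$ and on every $L^p$. Backgrounds are measured in $\cB=\{B\in\dot H^1:\nabla B\in H^1\}\subset\cM$.

A map between Banach spaces of functions is called \emph{good} if it is defined on an open, translation invariant set, is $C^\infty$ in the sense of Fr\'echet, and commutes with spatial translations. Compositions of good maps are good.

\section{Reduction of the Main Theorem}\label{sec:red}

\subsection{Preliminaries}
\begin{definition}\label{def:reg}
A connection $\Ab$ on $\R^3$ is \emph{regular} if $\Ab\in L^3$ and $\nabla\Ab\in H^\infty$. A pair $(\Ab,\Eb)$ is regular if in addition $\Eb\in H^\infty$. A connection $(A_0,A)$ on $I\times\R^3$, with $0\in I$, is regular if $A(0)$ is regular and $A_0,\ A-A(0)\in C^\infty(I,H^\infty)$.
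\end{definition}

We need four elementary lemmas. The first is also found in \cite{Oh1}.

\begin{lemma}[Approximation]\label{lem:dense}
Regular admissible data are dense in $\cC$.
\end{lemma}
\begin{proof}
Given $(\Ab,\Eb)\in\cC$, let $(A_n,E_n')=e^{\Delta/n}(\Ab,\Eb)$, and let $\D_n$ be the covariant derivative of $A_n$. By \eqref{eq:kato}, $\nrm{\D_n\psi}_2$ is an equivalent norm on $\dot H^1$, so $\D_n\dot H^1$ is closed in $L^2$. Let $\D_n\psi_n$ be the orthogonal projection of $E_n'$ onto this subspace, and put $E_n=E_n'-\D_n\psi_n$. Then $(A_n,E_n)\in\cC$. The constraint for $(\Ab,\Eb)$ gives
\[
\nrm{\D_n\psi_n}_2^2=\ip{E_n'-\Eb}{\D_n\psi_n}+\ip{\Eb}{[A_n-\Ab,\psi_n]} .
\]
Hence $\nrm{\D_n\psi_n}_2\lesssim\nrm{E_n'-\Eb}_2+\nrm{\Eb}_2\nrm{A_n-\Ab}_3\to0$, and $(A_n,E_n)\to(\Ab,\Eb)$ in $\cH$.

All derivatives of $A_n$ lie in $L^3\cap L^\infty$, so $\nabla\psi_n\in H^k$ implies $[A_n,\psi_n]\in H^{k+1}$. The equation $\D_n\cdot\D_n\psi_n=\D_n\cdot E_n'$ then gives $\Delta\psi_n\in H^k$, so $\nabla\psi_n\in H^{k+1}$. By induction $E_n\in H^\infty$.
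\end{proof}

The next two lemmas let us compare our solutions with smooth solutions whose higher derivatives need not decay.

\begin{lemma}[Extension]\label{lem:ext}
If $(\Ab,\Eb)\in\cC$ is smooth and $r>0$, there are regular admissible data that agree with it on $\{|x|\le r\}$.
\end{lemma}
\begin{proof}
Take $\chi\in C_c^\infty$ equal to $1$ on $\{|x|\le r+1\}$. Let $A'=\chi\Ab$ and $w=\D'\cdot(\chi\Eb)$. Then $w\in C_c^\infty$ vanishes on that ball. Along each ray from the origin solve the linear ODE
\[
\frac{x^j}{|x|}\D'_jq=-|x|^2w,\qquad q=0\ \text{ for }|x|\le r .
\]
Then $E'=\chi\Eb+q\,x/|x|^3$ is smooth and $\D'\cdot E'=0$. For large $|x|$ it is homogeneous of degree $-2$, so $E'\in H^\infty$.
\end{proof}

\begin{lemma}[Comparison in a cone]\label{lem:cone}
Let $A,A'$ be smooth solutions of \eqref{eq:YM} in the temporal gauge on $[0,T]\times\R^3$. Put $(\mathsf a,\mathsf e,\mathsf f)=(A-A',E-E',F-F')$. For $0\le t\le\min(r,T)$,
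\[
\int_{|x|\le r-t}(|\mathsf a|^2+|\mathsf e|^2+|\mathsf f|^2)(t)\ud x\le e^{C't}\int_{|x|\le r}(|\mathsf a|^2+|\mathsf e|^2+|\mathsf f|^2)(0)\ud x ,
\]
where $C'$ depends only on $r$, $T$ and $A'$.
\end{lemma}
\begin{proof}
We have $\rd_t\mathsf a=\mathsf e$ and
\[
\rd_t\mathsf e_i=\D^j\mathsf f_{ji}+[\mathsf a^j,F'_{ji}],\qquad
\rd_t\mathsf f_{ij}=\D_i\mathsf e_j-\D_j\mathsf e_i+[\mathsf a_i,E'_j]-[\mathsf a_j,E'_i].
\]
So $\mu=\frac12(|\mathsf a|^2+|\mathsf e|^2+|\mathsf f|^2)$ and $J_j=(\mathsf f_{ji},\mathsf e^i)$ satisfy
\[
\rd_t\mu-\dv J\lesssim(1+|E'|+|F'|)\mu,\qquad|J|\le\mu .
\]
Integrate over $\{|x|\le r-t\}$ and apply Gronwall's inequality.
\end{proof}

\begin{lemma}[Regularity from translations]\label{lem:trans}
Let $S$ be a good map from $\Omega\subset\cH$ into a space $Y$. If $d=(\Ab,\Eb)\in\Omega$ and $\nabla\Ab,\Eb\in H^m$, then $\rd_x^\alpha S(d)\in Y$ for $|\alpha|\le m$.
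\end{lemma}
\begin{proof}
Since $H^1\subset L^3$, we have $\rd_x^\alpha d\in\cH$ for $|\alpha|\le m$. Hence $y\mapsto d(\cdot+y)$ is a $C^m$ map from $\R^3$ to $\cH$. Composing with $S$ shows that $y\mapsto S(d)(\cdot+y)$ is $C^m$ with values in $Y$. Its derivatives at $y=0$ are the distributions $\rd_x^\alpha S(d)$.
\end{proof}

\subsection{Reduction to Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}}
Fix $B\in\cB$. We regard $\phi=A_0$ as an independent unknown, and measure the failure of the constraint and of the gauge condition by
\[
\rho=\D\cdot E,\qquad\gamma=\DB\cdot(A-B)-\phi .
\]
The system that we solve for $\cU=(A,E,\phi)$ is
\begin{equation}\label{eq:PYM}\tag{PYM}
\left\{\begin{aligned}
\rd_tA&=E+\D\phi+\nabla\gamma,\\
\rd_tE_i&=\D^jF_{ji}-[\phi,E_i]+\rd_i\rho,\\
\rd_t\phi&=\DB\cdot(E+\D\phi)-\rho .
\end{aligned}\right.
\end{equation}
When $\rho=\gamma=0$, the first two equations are those of \eqref{eq:YM} and the third is the time derivative of \eqref{eq:gauge}. The terms involving $\rho$ and $\gamma$ make the curl-free parts parabolic.

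Let $\cK=\dot H^1\times L^2\times L^2$. For a compact interval $I$ of length at most $1$, let $X(I)$ be the Banach space of $\cU\in C(I,\cK)$ with finite norm
\begin{equation}\label{eq:X}
\begin{aligned}
\nrm\cU_X={}&\nrm\cU_{C\cK}+\nrm{\rd_tPA-PE}_{L^1\dot H^1}+\nrm{\rd_tPE-\Delta PA}_{L^1L^2}\\
&+\nrm{\nabla^2QA}_{L^2L^2}+\nrm\phi_{L^{7/6}H^{5/3}} .
\end{aligned}
\end{equation}
Elements on adjacent intervals that agree at the common endpoint can be concatenated. The norm of the result is at most the sum of the two norms.

\begin{bigTheorem}[Short time theory]\label{thm:A}
\leavevmode
\begin{enumerate}
\item For each $R>0$ there is $T_1(R)\in(0,1]$ with the following property. If $T\le T_1(R)$, $\nrm{\overline\cU}_\cK<R$ and $\nrm B_\cB<R$, then \eqref{eq:PYM} has a solution $\cU\in X([0,T])$ with $\cU(0)=\overline\cU$, and $\cU$ is a good function of $(\overline\cU,B)$.
\item Let $\cU\in C([0,T],\cK)$ solve \eqref{eq:PYM}, with $\nabla A,E,\phi\in CH^\infty$ and with $A(0)$ and $B$ regular. Suppose that $\rho=\gamma=0$ at $t=0$. Then $(A_0,A)=(\phi,A)$ is a regular solution of \eqref{eq:YM} with electric field $E$, and it satisfies \eqref{eq:gauge}.
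\end{enumerate}
\end{bigTheorem}

The next theorem is the heart of the proof. Its time $T_0$ does not depend on $B$.

\begin{bigTheorem}[Fixed-time bounds from the energy]\label{thm:B}
There are constants $\epsilon_0,c_0\in(0,1)$ and $C_0$, depending only on $\g$, with the following property. Let $K\ge1$ and $T\le T_0:=c_0K^{-2}$. Let $B$ be regular, and let $(A_0,A)=(\phi,A)$ be a regular connection on $[0,T]\times\R^3$ that satisfies \eqref{eq:gauge}. Suppose that $2\En(t)\le K^2$ on $[0,T]$ and that
\begin{equation}\label{eq:hyp}
\nrm{\FB}_2<K,\quad\nrm{\phi(0)}_2<K,\quad\nrm{a(0)}_2<KT_0,\quad\nrm{a(0)}_3<\epsilon_0/2 .
\end{equation}
Then $\nrm{(A,E,\phi)(t)}_\cK\le C_0(K+\nrm B_{\dot H^1})$ on $[0,T]$.
\end{bigTheorem}

\begin{bigTheorem}[Return to the temporal gauge]\label{thm:C}
Let $T\le1$. Let $d\mapsto(\cU,B)$ be a good map from $\Omega\subset\cH$ to $X([0,T])\times\cB$ such that $\cU$ solves \eqref{eq:PYM} and $(A,E)(0)=d$. Then there is a good map $S:\Omega\to C([0,T],\cH)$ with $S(d)(0)=d$ and the following property. Whenever $(\phi,A)$ is a regular solution of \eqref{eq:YM} with electric field $E$, the pair $S(d)$ consists of the connection and electric field of a smooth gauge transform of it that is in the temporal gauge.
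\end{bigTheorem}

\begin{proof}[Proof of the Main Theorem, assuming Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}]
Let $d_*\in\cC$. Choose $K\ge1$ with $2\En[d_*]<K^2$, and let $T_0=c_0K^{-2}$.

\pfstep{Step 1. Choice of the background}
For $\sigma>0$ and $d=(\Ab,\Eb)\in\cH$, put
\[
B=e^{\sigma\Delta}\Ab,\qquad a(0)=\Ab-B,\qquad\phi(0)=\DB\cdot a(0).
\]
Then $B$ is regular. For fixed $\sigma$, the quantities $B\in\cB\cap L^3$, $a(0)\in H^1$ and $\phi(0),\FB\in L^2$ are bounded polynomial functions of $d$, and they are good.

As $\sigma\to0$ with $d$ fixed, $a(0)\to0$ in $H^1$. Hence $\phi(0)\to0$ in $L^2$, and $\FB$ tends in $L^2$ to the curvature of $\Ab$. We may therefore fix $\sigma$ so that \eqref{eq:hyp} holds for $d_*$.

Fix $L>\nrm{d_*}_\cH$. Let $\Omega_0$ be the set of $d\in\cH$ that satisfy \eqref{eq:hyp}, $2\En[d]<K^2$ and $\nrm d_\cH<L$. It is open, translation invariant, and contains $d_*$. Choose $R>C_0(K+L)$ so large that $\nrm B_\cB<R$ and $\nrm{(\Ab,\Eb,\phi(0))}_\cK<R$ on $\Omega_0$. Choose an integer $n$ with $\ell:=T_0/n\le T_1(R)$.

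\pfstep{Step 2. Reaching the time $T_0$}
We construct open, translation invariant sets
\[
\Omega_0\supset\Omega_1\supset\dots\supset\Omega_n\supset\Omega_0\cap\cC
\]
such that, for $d\in\Omega_k$, the system \eqref{eq:PYM} has a solution $\cU\in X([0,k\ell])$ with data $(\Ab,\Eb,\phi(0))$ which is a good function of $d$ and satisfies $\nrm{\cU(k\ell)}_\cK<R$.

Given $\Omega_k$ with $k<n$, Theorem~\ref{thm:A}(1) continues these solutions to $[0,(k+1)\ell]$ as a good function of $d\in\Omega_k$. Suppose that $d\in\Omega_0\cap\cC$ is regular. By Lemma~\ref{lem:trans} and Theorem~\ref{thm:A}(2), $\cU$ is then a regular solution of \eqref{eq:YM} in the gauge \eqref{eq:gauge}. Its energy is conserved, so Theorem~\ref{thm:B} gives
\[
\nrm{\cU((k+1)\ell)}_\cK\le C_0(K+L)<R .
\]
By Lemma~\ref{lem:dense} and continuity, the same bound holds for all $d\in\Omega_0\cap\cC$. We let $\Omega_{k+1}$ be the subset of $\Omega_k$ on which this norm is less than $R$.

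Now apply Theorem~\ref{thm:C} on $\Omega_n$. With $I=[0,T_0]$, we obtain:
\begin{itemize}
\item[($*$)] There is a good map $S$ from a neighborhood of $d_*$ in $\cH$ to $C(I,\cH)$, such that for regular admissible $d$ the pair $S(d)=(A,E)$ is a regular solution of \eqref{eq:YM} in the temporal gauge with data $d$.
\end{itemize}
Here regularity in $x$ comes from Lemma~\ref{lem:trans}. Regularity in $t$ then follows from the equations $\rd_tA=E$ and $\rd_tE_i=\D^jF_{ji}$.

\pfstep{Step 3. Global existence}
By Lemma~\ref{lem:dense} and continuity, $S(d_*)(t)$ lies in $\cC$ and has the same energy as $d_*$. We may thus repeat Steps 1 and 2 from $S(d_*)(T_0)$, with a new background but with the same $K$, and hence the same $T_0$. Compose the resulting maps and concatenate the solutions. The argument just given shows that regular solutions remain regular across the junctions. Using also the symmetry $(A,E)(t)\mapsto(A,-E)(-t)$, we obtain ($*$) with $I=[-T,T]$ for every $T$.

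Any two maps as in ($*$) agree at regular admissible data by Lemma~\ref{lem:cone}, and so at all admissible data where both are defined. Hence $S(d)\in C(\R,\cH)$ is well defined for every $d\in\cC$, and it has the properties in Part (3). If $d_n\to d$ are regular and admissible, then $S(d_n)\to S(d)$ in $C([-T,T],\cH)$ for every $T$. The equations pass to the limit, so $S(d)$ is an admissible solution.

\pfstep{Step 4. Uniqueness}
Let $A'$ be a smooth solution in the temporal gauge on $I\times\R^3$, where $0\in I$. Suppose that its data agree with some $d\in\cC$ on $\{|x|\le r\}$. Apply Lemma~\ref{lem:cone} in both time directions to $A'$ and the solutions $S(d_n)$ of Step 3. The constant $C'$ does not depend on $n$, so in the limit
\begin{equation}\label{eq:fsp}
(A',E')=S(d)\quad\text{on }\{t\in I,\ |x|+|t|<r\}.
\end{equation}
Letting $r\to\infty$, we see that every smooth solution with data $d\in\cC$ equals $S(d)$. An admissible solution is a limit of such solutions and $S$ is continuous, so the same is true of it. This proves Part (1).

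\pfstep{Step 5. Regularity}
If $d\in\cC$ is smooth, apply \eqref{eq:fsp} to the regular solution whose data are given by Lemma~\ref{lem:ext}. Since $r$ is arbitrary, $S(d)$ is smooth.

If $\nabla\Ab,\Eb\in H^m$, Lemma~\ref{lem:trans} gives $\rd_{t,x}A\in CH^m$. We claim that $\rd^\beta A\in CL^2$ for all space-time multi-indices with $1\le|\beta|\le m+1$. This is known when $\beta$ contains at most one time derivative. Assume it for at most $k+1$ time derivatives. Apply to $\rd_t^2A_i=\D^jF_{ji}$ a derivative of order at most $m-1$ that contains $k$ time derivatives. The linear terms on the right lie in $CL^2$. The other terms are products of two or three factors $\rd^\beta A$, each with $|\beta|\le m$ and at most $k$ time derivatives. These factors lie in $C(L^3\cap L^6)$, so the products lie in $CL^2$. The claim follows by induction, and with it Part (2).
\end{proof}

\section{Linear estimates}\label{sec:lin}

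\subsection{The wave equation}
We use Strichartz's inequality \cite{Str},
\begin{equation}\label{eq:Str}
\nrm{e^{\pm it|\nabla|}f}_{L^4(\R^{1+3})}\lesssim\nrm{|\nabla|^{1/2}f}_2 .
\end{equation}

\begin{lemma}\label{lem:wave}
Let $u,u'$ be scalar solutions and $v$ a divergence-free vector solution of the free wave equation on $\R^{1+3}$. Write $\nrm u_e=\nrm{\rd_{t,x}u(0)}_2$. Then
\begin{align}
\nrm u_{L^4L^{12}}+\nrm u_{L^\infty_xL^2_t}&\lesssim\nrm u_e,\label{eq:w1}\\
\nrm{P(u\nabla u')}_{L^2L^2}&\lesssim\nrm u_e\nrm{u'}_e,\label{eq:w2}\\
\nrm{v\cdot\nabla u'}_{L^2L^2}&\lesssim\nrm v_e\nrm{u'}_e .\label{eq:w3}
\end{align}
\end{lemma}
\begin{proof}
By linearity and density, we may assume that $u$ (or $v$) and $u'$ have the form $e^{\pm it|\nabla|}|\nabla|^{-1}f$ and $e^{\pm'it|\nabla|}|\nabla|^{-1}f'$, with $\hat f,\hat f'\in C_c^\infty(\R^3\setminus\{0\})$. We must prove bounds in terms of $\nrm f_2$ and $\nrm{f'}_2$.

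The first part of \eqref{eq:w1} follows from \eqref{eq:Str} and $\nrm u_{12}\lesssim\nrm{|\nabla|^{1/2}u}_4$. For the second part, write
\[
u(t,x)=c\int_0^\infty e^{\pm itr}\Big(r\int_{S^2}e^{irx\cdot\omega}\hat f(r\omega)\ud\omega\Big)\ud r .
\]
Plancherel's theorem in $t$ and Cauchy--Schwarz in $\omega$ give $\int|u(t,x)|^2\ud t\lesssim\nrm f_2^2$.

The space-time Fourier transforms of the two bilinear expressions at $(\tau,\zeta)$ are bounded by a constant times
\begin{equation}\label{eq:conv}
\int\delta(\tau\mp|\xi|\mp'|\eta|)\,m(\xi,\eta)\,|\hat f(\xi)|\,|\hat f'(\eta)|\ud\xi,\qquad\eta=\zeta-\xi,
\end{equation}
with symbols $m$ that we now describe.

For \eqref{eq:w2}, $m=|\Pi\eta|/(|\xi||\eta|)$, where $\Pi$ is the projection orthogonal to $\zeta$. Since $\Pi\eta=-\Pi\xi$, we have $m\le|\xi|^{-1/2}|\eta|^{-1/2}$. With this larger symbol, \eqref{eq:conv} is a multiple of the Fourier transform of a product of two half-waves, whose data have Fourier transforms $|\xi|^{-1/2}|\hat f|$ and $|\eta|^{-1/2}|\hat f'|$. Both lie in $L^4$ by \eqref{eq:Str}, which proves \eqref{eq:w2}.

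For \eqref{eq:w3}, we have $\xi\cdot\hat f(\xi)=0$, so we may take $m=\sin\theta/|\xi|$, where $\theta$ is the angle between $\xi$ and $\eta$. By Cauchy--Schwarz in \eqref{eq:conv}, followed by integration in $\tau$ and $\zeta$, it suffices to bound
\[
\int\delta(\tau\mp|\xi|\mp'|\eta|)\,m^2\ud\xi=\int_{S^2}\int_0^\infty\delta(\tau\mp r\mp'|\zeta-r\omega|)\sin^2\theta\ud r\ud\omega
\]
uniformly in $\tau$ and $\zeta\ne0$. Now $\rd_r|\zeta-r\omega|=-\cos\theta$. So for $\omega$ not parallel to $\zeta$, the argument of $\delta$ is strictly monotone in $r$, and its derivative has absolute value at least $1-|\cos\theta|\ge\frac12\sin^2\theta$. The inner integral is therefore at most $2$.
\end{proof}

\begin{lemma}\label{lem:X}
Let $T\le1$ and $\cU,\cU'\in X([0,T])$. Put $u=PA$ and $u'=PA'$. Then
\begin{gather}
\nrm{QA}_{L^4\cM}+\nrm\phi_{L^{7/6}\cM}+\nrm A_{L^4L^{12}}+\nrm A_{L^\infty_xL^2_t}\lesssim\nrm\cU_X,\label{eq:X1}\\
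\nrm{[u^j,\rd_ju']}_{L^2L^2}+\nrm{P[u^j,\nabla u'_j]}_{L^2L^2}\lesssim\nrm\cU_X\nrm{\cU'}_X .\label{eq:X2}
\end{gather}
\end{lemma}
\begin{proof}
The first two bounds follow from \eqref{eq:emb}. Since $QA\in L^\infty L^6\cap L^4L^\infty$, they also give the other two bounds in \eqref{eq:X1} for $QA$. For $u$, Duhamel's formula reads
\[
u(t)=u_{\mathrm{free}}(t)+\int_0^T1_{\{t>s\}}\,u_{(s)}(t)\ud s .
\]
Here $u_{\mathrm{free}}$ is the free wave with data $(PA,PE)(0)$, and $u_{(s)}$ is the free wave with data $(\rd_tPA-PE,\ \rd_tPE-\Delta PA)(s)$ at time $s$. All these waves are divergence-free, and
\[
\nrm{u_{\mathrm{free}}}_e+\int_0^T\nrm{u_{(s)}}_e\ud s\lesssim\nrm\cU_X .
\]
Expand $u'$ in the same way. Then apply Minkowski's inequality and Lemma~\ref{lem:wave} to the components in a basis of $\g$.
\end{proof}

\subsection{The heat equation}
\begin{lemma}\label{lem:heat}
Let $T\le1$. The solution of $(\rd_t-\Delta)w=f+g$ on $[0,T]$ satisfies
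\begin{align}
\nrm w_{C\dot H^1}+\nrm{\nabla^2w}_{L^2L^2}&\lesssim\nrm{w(0)}_{\dot H^1}+\nrm f_{L^1\dot H^1}+\nrm g_{L^2L^2},\label{eq:h1}\\
\nrm w_{CL^2}&\lesssim\nrm{w(0)}_2+\nrm f_{L^1L^2}+T^{1/4}\nrm g_{L^\infty H^{-3/2}},\label{eq:h2}\\
\nrm w_{CL^2}+\nrm w_{L^{7/6}H^{5/3}}&\lesssim\nrm{w(0)}_2+T^{1/56}\nrm{f+g}_{L^{7/6}H^{-1/4}} .\label{eq:h3}
\end{align}
\end{lemma}
\begin{proof}
Estimate \eqref{eq:h1} is the energy inequality for $\nabla w$. The other two follow from Duhamel's formula, Young's inequality in $t$, and the bound
\[
\nrm{e^{t\Delta}}_{H^r\to H^s}\lesssim t^{-(s-r)/2}\qquad(r\le s,\ 0<t\le1).
\]
For \eqref{eq:h2} the kernel is $t^{-3/4}$. For \eqref{eq:h3}, the free solution is handled by $t^{-5/6}\in L^{7/6}(0,1)$. The Duhamel term is handled by $\nrm{t^{-1/8}}_{L^7(0,T)}\lesssim T^{1/56}$ and $\nrm{t^{-23/24}}_{L^1(0,T)}\lesssim T^{1/24}$.
\end{proof}

\section{Short time theory: Proof of Theorem \ref{thm:A}}\label{sec:A}

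\subsection{Existence}
We have $\D^jF_{ji}=\Delta(PA)_i+N_i$, where
\begin{equation}\label{eq:N}
N_i=[\dv A,A_i]+2[A^j,\rd_jA_i]-[A^j,\rd_iA_j]+[A^j,[A_j,A_i]] .
\end{equation}
Also $\nabla\dv=\Delta Q$ and $[B^j,B_j]=0$. Applying $P$ and $Q$, we find that \eqref{eq:PYM} is equivalent to
\begin{align}
\rd_tPA-PE&=P[A,\phi],\qquad\rd_tPE-\Delta PA=PN-P[\phi,E],\label{eq:s1}\\
(\rd_t-\Delta)QA&=Q[A,\phi]+QE+\nabla([B^j,A_j]-\dv B),\label{eq:s2}\\
(\rd_t-\Delta)QE&=-Q[\phi,E]+QN+\nabla[A^j,E_j],\label{eq:s3}\\
(\rd_t-\Delta)\phi&=h-[A^j,E_j],\label{eq:s4}
\end{align}
where $h=\dv[A,\phi]+[B^j,E_j+\D_j\phi]$.

The right sides are sums of linear, bilinear and trilinear expressions in $(\cU,B)$. In the following list, ``$\in Y$'' means that each such expression is a bounded multilinear map from $X([0,T])\times\cB$ to $Y$, uniformly for $T\le1$.

\begin{enumerate}
\item[(a)] $[A,\phi]\in L^{7/6}(\dot H^1\cap L^2)$ and $[\phi,E]\in L^{7/6}L^2$. These follow from $\phi\in L^{7/6}\cM$, \eqref{eq:mult}, and $\nrm{[A,\phi]}_2\lesssim\nrm A_6\nrm\phi_3$.

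\item[(b)] $QE$ and $\nabla([B^j,A_j]-\dv B)$ lie in $L^\infty L^2$, by \eqref{eq:mult} and $\cB\subset\cM$.

\item[(c)] $PN\in L^2L^2$. The cubic term of \eqref{eq:N} lies in $L^\infty L^2$, since $A\in L^\infty L^6$. In the quadratic terms, split each $A$ as $PA+QA$. Any product containing $QA$ lies in $L^4L^2$, by \eqref{eq:mult} and \eqref{eq:X1}. When both factors are $PA$, the first term vanishes and the other two are covered by \eqref{eq:X2}.

\item[(d)] $N$ and $\nabla[A^j,E_j]$ lie in $L^\infty H^{-3/2}$. Indeed $L^6\cdot L^2\subset L^{3/2}\subset H^{-1/2}$, and the cubic term lies in $L^\infty L^2$.

\item[(e)] $h\in L^{7/6}L^2$, by (a) and $B\in L^\infty$.

\item[(f)] $[A^j,E_j]\in L^4H^{-1/4}$. Indeed $A\in L^4L^{12}$ and $L^{12}\cdot L^2\subset L^{12/7}\subset H^{-1/4}$.
\end{enumerate}

Write \eqref{eq:s1}--\eqref{eq:s4} in Duhamel form as
\[
\cU=\mathcal L\overline\cU+\mathcal N(\cU,B),
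\]
where $\mathcal L\overline\cU$ is the solution with vanishing right sides. We estimate \eqref{eq:s1} by the energy inequality for the wave equation, using (a) and (c). We estimate \eqref{eq:s2} by \eqref{eq:h1}, using (a) and (b). We estimate \eqref{eq:s3} by \eqref{eq:h2}, using (a) and (d). We estimate \eqref{eq:s4} by \eqref{eq:h3}, using (e) and (f).

Every term gains a factor $T^{1/56}$ or better, either from Lemma~\ref{lem:heat} or from H\"older's inequality in time. Thus $\nrm{\mathcal L\overline\cU}_X\le C_1\nrm{\overline\cU}_\cK$, and $\mathcal N:X\times\cB\to X$ is a polynomial whose multilinear components have norm $O(T^{1/56})$.

For $T\le T_1(R)$, the map $\cU\mapsto\mathcal L\overline\cU+\mathcal N(\cU,B)$ therefore sends the ball of radius $3C_1R$ into the ball of radius $2C_1R$, with Lipschitz constant at most $\frac12$. Its fixed point is a $C^\infty$ function of $(\overline\cU,B)$ by the implicit function theorem. It commutes with translations by uniqueness. This proves Part (1).

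\subsection{Propagation of the constraint and the gauge condition}
Under the hypotheses of Part (2), the right sides of \eqref{eq:PYM} lie in $CH^\infty$. Differentiating the equations repeatedly in $t$ shows that $(\phi,A)$ is regular and that $E,\rho,\gamma\in C^\infty([0,T],H^\infty)$.

We have $\rd_t\gamma=\DB\cdot\rd_tA-\rd_t\phi$ and $\rd_t\rho=\D\cdot\rd_tE+[\rd_tA^j,E_j]$. Insert \eqref{eq:PYM}, and use $[E^j,E_j]=0$ and $\D^i\D^jF_{ji}=\frac12[F^{ij},F_{ji}]=0$. This gives
\[
\rd_t\gamma=\DB\cdot\nabla\gamma+\rho,\qquad
\rd_t\rho=\D\cdot\nabla\rho-[\phi,\rho]+[\rd^j\gamma,E_j].
\]
So $z=(\gamma,\rho)$ solves a linear heat system whose lower order terms have bounded coefficients. Hence, with $C$ depending on the solution,
\[
\frac12\frac{\mathrm d}{\mathrm dt}\nrm z_2^2+\nrm{\nabla z}_2^2\le C\nrm z_2(\nrm z_2+\nrm{\nabla z}_2).
\]
Since $z(0)=0$, Gronwall's inequality gives $z=0$. Then \eqref{eq:PYM} reduces to \eqref{eq:YM} and \eqref{eq:gauge}. \qed

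\section{Fixed-time bounds from the energy: Proof of Theorem \ref{thm:B}}\label{sec:B}
By regularity and \eqref{eq:hyp}, $a$ and $\phi$ lie in $C^\infty([0,T],H^\infty)$. This justifies the integrations by parts below. Since $[a^j,a_j]=0$, the gauge condition can be written with either connection. We have
\begin{equation}\label{eq:rel}
\phi=\DB\cdot a=\D\cdot a,\qquad\rd_ta=E+\D\phi=E+\DB\phi+[a,\phi].
\end{equation}
Let $[0,T']$ be the largest subinterval of $[0,T]$ starting at $0$ on which $\nrm a_3\le\epsilon_0$. We work on this interval, where $\nrm E_2$ and $\nrm F_2$ are at most $K$.

\pfstep{Step 1. The $L^2$ norm}
By \eqref{eq:rel},
\[
\frac12\frac{\mathrm d}{\mathrm dt}\nrm a_2^2=\ip aE-\nrm\phi_2^2\le K\nrm a_2 .
\]
Hence $\nrm{a(t)}_2\le\nrm{a(0)}_2+Kt\le2KT_0$.

\pfstep{Step 2. The divergence}
Since $B$ does not depend on $t$, we have $\rd_t\phi=\DB\cdot\rd_ta$. By \eqref{eq:kato}, $\nrm{[a,\phi]}_2\le C\epsilon_0\nrm{\DB\phi}_2$. If $C\epsilon_0\le\frac12$, then
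\[
\frac12\frac{\mathrm d}{\mathrm dt}\nrm\phi_2^2=-\ip{\DB\phi}{E+\DB\phi+[a,\phi]}\le K\nrm{\DB\phi}_2-\frac12\nrm{\DB\phi}_2^2\le\frac{K^2}2 .
\]
As $T_0\le1$, this gives $\nrm{\phi(t)}_2^2\le2K^2$.

\pfstep{Step 3. The gradient}
The curl of $a$ is
\[
\DB_ia_j-\DB_ja_i=F_{ij}-\FB_{ij}-[a_i,a_j].
\]
Integrating by parts and commuting the derivatives gives the Weitzenb\"ock identity
\[
\nrm{\DB a}_2^2=\sum_{i<j}\nrm{\DB_ia_j-\DB_ja_i}_2^2+\nrm\phi_2^2-\ip{[\FB_{ij},a^i]}{a^j}.
\]
Therefore, by Step 2 and \eqref{eq:kato},
\[
\nrm{\DB a}_2^2\lesssim K^2+\nrm a_4^4\le K^2+\nrm a_3^2\nrm a_6^2\lesssim K^2+\epsilon_0^2\nrm{\DB a}_2^2 .
\]
We fix $\epsilon_0$ small enough for Step 2 and to absorb the last term. Then $\nrm{\DB a}_2\lesssim K$.

\pfstep{Step 4. Conclusion}
By Steps 1 and 3 and \eqref{eq:kato},
\[
\nrm a_3^2\le\nrm a_2\nrm a_6\le CK^2T_0=Cc_0 .
\]
Choose $c_0$ so that $Cc_0\le\epsilon_0^2/4$. Then $\nrm a_3\le\epsilon_0/2$ on $[0,T']$, so $T'=T$ by continuity. Finally,
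\[
\nrm{\nabla A}_2\le\nrm{\nabla B}_2+\nrm{\DB a}_2+C\nrm B_6\nrm a_3\lesssim K+\nrm B_{\dot H^1}.
\]
Together with the bounds for $E$ and $\phi$, this proves the theorem. \qed

\section{Return to the temporal gauge: Proof of Theorem \ref{thm:C}}\label{sec:C}

\pfstep{Step 1. Definition of $S$}
Let $O(t,x)\in\operatorname{End}\g$ solve $\rd_tO=O\operatorname{ad}\phi$ with $O(0)=\mathrm{Id}$. The $k$-th term of the Picard series for $O$ is a $k$-linear function of $\phi$, with norm in $C\cM$ at most $(C\nrm\phi_{L^1\cM})^k/k!$. So $O\in C\cM$ is an entire function of $\phi\in L^1\cM$, and hence a good function of $d$. Define $S(d)=(A^\dagger,E^\dagger)$ by
\begin{equation}\label{eq:S}
A^\dagger=OA-\int_0^tO\nabla\phi\ud s,\qquad E^\dagger=OE .
\end{equation}
Clearly $S(d)(0)=d$, and $E^\dagger\in CL^2$ is a good function of $d$.

Suppose that $(\phi,A)$ is a regular solution of \eqref{eq:YM} with electric field $E$. Let $U$ solve $\rd_tU=U\phi$ with $U(0)=\mathrm{Id}$. It is smooth and $\mathfrak G$-valued, and it transforms $A_0=\phi$ to $0$. Moreover $O=\operatorname{Ad}U$ and $\rd_t(\nabla U\,U^{-1})=O\nabla\phi$. Thus \eqref{eq:S} is the transform of $(A,E)$ by $U$.

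It remains to show that $A^\dagger\in C(\dot H^1\cap L^3)$ is a good function of $d$.

\pfstep{Step 2. The time integral of $\nabla\phi$}
Let $\Psi(t)=\int_0^t\nabla\phi\ud s$. This is a bounded linear function of $\cU$ with values in $CL^2$. Integrating \eqref{eq:s4} in time gives
\[
\dv\Psi(t)=\phi(t)-\phi(0)-\int_0^th\ud s+\int_0^t[A^j,E_j]\ud s .
\]
By item (e) of Section~\ref{sec:A}, $h\in L^1L^2$. For the last term we integrate in time first and use \eqref{eq:X1}:
\[
\Big\Vert\int_0^T|A||E|\ud s\Big\Vert_2\le\nrm A_{L^\infty_xL^2_t}\nrm E_{L^2L^2}\lesssim\nrm\cU_X^2 .
\]
Dominated convergence gives continuity in $t$. So $\dv\Psi$ is given by a bounded polynomial map from $X\times\cB$ to $CL^2$. Since $\Psi$ is a gradient, $\nabla\Psi=\nabla^2\Delta^{-1}\dv\Psi$. It follows that $\Psi\in CH^1$ is a good function of $d$.

\pfstep{Step 3. Conclusion}
By \eqref{eq:s1}, \eqref{eq:s2} and items (a) and (b) of Section~\ref{sec:A}, $\rd_tA$ is given by a bounded polynomial map into $L^1L^2$. Hence $A-\Ab\in CH^1$ is a good function of $d$. Since $H^1\subset L^3$, both $A$ and $\Psi$ are good functions of $d$ with values in $C(\dot H^1\cap L^3)$.

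Integrating by parts in time in \eqref{eq:S}, we get
\[
A^\dagger=O(A-\Psi)+\int_0^tO[\phi,\Psi]\ud s .
\]
Here $O\in C\cM$ and $\phi\in L^1\cM$, and $\cM$ acts boundedly on $\dot H^1\cap L^3$. So $A^\dagger$ is a bounded polynomial function of $(O,\phi,A,\Psi)$ with values in $C(\dot H^1\cap L^3)$, and is therefore a good function of $d$. \qed

\end{document}
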